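\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\tP}{\tilde{P}}

\begin{document}

\title[Energy-subcritical fractional Schr\"odinger maps]{On the Cauchy problem for energy-subcritical fractional Schr\"odinger maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schr\"odinger maps with dispersion of real order $2\alpha$ from $\R^d$, $d\geq 2$, into a compact K\"ahler manifold are studied. Global regularity and global well-posedness in the energy space are proved for data of any size in the whole energy-subcritical range $\alpha>d/2$. The proof combines transversality with a gauge obtained by parallel transport in frequency.
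\end{abstract}

\maketitle

\section{Introduction}
This article concerns the fractional Schr\"odinger map equation
\begin{equation}
\label{eq:SM}
\left\{\begin{array}{cl}
\partial_t u &= J(u)Lu, \quad (t,x)\in\R\times\R^d, \quad L=(-\Delta)^\alpha-c\Delta,\\
u(0)&=u_0\in H^s_Q,
\end{array}\right.
\end{equation}
where $d\geq 2$ and $c\in\R$. The map $u$ takes values in a closed K\"ahler manifold $\M$, which is isometrically embedded in $\R^n$. The complex structure $J(p)$ is extended by zero to the normal space at $p$. For $Q\in\M$ we set $H^s_Q=\{u:\R^d\to\M \,|\, u-Q\in H^s\}$ and $|u|_s=\|u-Q\|_{H^s}$. Smooth solutions conserve the energy
\begin{equation*}
\mathcal{E}(u)=\frac12\int_{\R^d}|(-\Delta)^{\alpha/2}u|^2+c|\nabla u|^2\,dx .
\end{equation*}
Since the scaling-critical regularity is $s=d/2$, the equation is energy-subcritical precisely for $\alpha>d/2$.

For $\alpha=1$, $c=0$ one obtains Schr\"odinger maps, and for $\M=\mathbb{S}^2$ the Landau--Lifshitz equation. Smooth solutions exist locally in time (cf. \cite{SSB,DingWang2001,KLPST}), and small critical data lead to global solutions (cf. \cite{BIKT,Li}). The only subcritical dimension is $d=1$, where large solutions are global (cf. \cite{CSU,RRS,WangZhou}). In the plane, equivariant solutions of finite energy can blow up \cite{MRR,Perelman}. For $1/2<\alpha<1$ and $\M=\mathbb{S}^2$, small data were recently treated in \cite{Dughayshim,DughayshimSchikorra}.

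The case $\alpha=2$, $c=-1$ describes frustrated magnets (cf. \cite{Sutcliffe}). Global solutions in two and three dimensions were constructed in \cite{DoresicMelcher,GJM} in the presence of Gilbert damping, which makes the equation parabolic. An intrinsic relative without damping is the bi-Schr\"odinger flow of \cite{DingWang2018}. Local existence and uniqueness for such fourth order flows were studied for curves in \cite{ChiharaOnodera,Onodera1,Onodera2}. We know of no earlier global regularity result for \eqref{eq:SM} with $d\geq2$ and arbitrary large data. We show that there is one whenever the energy is subcritical.

By global well-posedness in $H^\alpha_Q$ we understand the conclusions of the following theorem.
\begin{theorem}
\label{thm:main}
Let $d\geq2$, $\alpha>d/2$ and $c\in\R$.
\begin{enumerate}
\item[(a)] For every $u_0\in H^\infty_Q$ there is a unique solution $u\in C(\R,H^\infty_Q)$ to \eqref{eq:SM}. For $s\geq\alpha$ and $T>0$ it satisfies $\sup_{|t|\leq T}|u(t)|_s\leq C(s,T,|u_0|_s)$.
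\item[(b)] For every $T>0$ the map $u_0\mapsto u$ has a unique continuous extension $H^\alpha_Q\to C([-T,T],H^\alpha_Q)$. The resulting functions solve \eqref{eq:SM} and conserve the energy. If $|u_0|_\alpha,|u_0'|_\alpha\leq R$, then
\begin{equation}
\label{eq:Lipschitz}
\sup_{|t|\leq T}\|u(t)-u'(t)\|_{L^2}\leq C(R,T)\|u_0-u_0'\|_{L^2}.
\end{equation}
\end{enumerate}
\end{theorem}
There is no restriction on the size, symmetry or homotopy class of the data. In (b), uniqueness holds among limits of smooth solutions; unconditional uniqueness is not claimed.

We outline the argument. From now on
\begin{equation*}
a=2\alpha,\qquad \beta=\alpha-\tfrac12,\qquad 0<\delta<\min(\alpha-\tfrac d2,\tfrac14),
\end{equation*}
and $P_N$, $N\in2^{\mathbb{N}_0}$, are inhomogeneous Littlewood--Paley projectors. A wave of frequency $N$ travels with speed $N^{2\beta}$, so it crosses waves of lower frequency transversally (cf. \cite{Bourgain}). As in \cite{IonescuKenig}, we measure this on $I\times\R^d$, $I=[0,T]\subseteq[0,1]$, in the spaces
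\begin{equation*}
X=\bigcap_{j=1}^dL^2_{x_j}L^\infty_{x',t},\qquad Y=\sum_{j=1}^dL^\infty_{x_j}L^2_{x',t},
\end{equation*}
where $x'$ collects the variables other than $x_j$.
\begin{proposition}
\label{prop:linear}
For $N\in 2^{\mathbb{N}_0}$ and $\phi\in L^2$,
\begin{equation*}
\|P_Ne^{itL}\phi\|_Y\lesssim N^{-\beta}\|\phi\|_{L^2},\qquad
\|P_Ne^{itL}\phi\|_X\lesssim N^{\frac{d-1}{2}}(\log 2N)^{1/2}\|\phi\|_{L^2}.
\end{equation*}
\end{proposition}
Since $\|fg\|_{L^2_{t,x}}\leq\|f\|_X\|g\|_Y$, each low frequency factor recovers $\beta$ derivatives. The differentiated equation loses $2\beta$ derivatives, so two such factors are needed. We produce them with a frame which is transported in parallel along the regularizations of $u$. This is a variant of Tao's microlocal and caloric gauges \cite{Tao2001,Tao2004} (see also \cite{BIKT}). Here, it leads to an exact formula for the conjugated nonlocal operator $L$, in which both factors are visible.

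Subcriticality makes the high frequency part of the coefficients small. The remaining part is large. Its principal term is absorbed by a weight of Doi's type \cite{Doi}, and its other terms are small on short time intervals. The outcome is a bound for the linearized equation
\begin{equation}
\label{eq:linearized}
\partial_tv=J(u)Lv+dJ(u)[v]Lu,\qquad v(t,x)\in T_{u(t,x)}\M .
\end{equation}
\begin{proposition}
\label{prop:linearized}
Let $s\geq\alpha$, $0\leq\sigma\leq s-3/4$ and $R\geq1$. There are $T_0,C>0$, depending on these numbers, with the following property. If $T\leq T_0$, if $u\in C([0,T],H^\infty_Q)$ solves \eqref{eq:SM} with $\sup_t|u(t)|_s\leq R$, and if $v\in L^\infty([0,T],H^{\sigma+\alpha})$ solves \eqref{eq:linearized}, then
\begin{equation*}
\sup_{0\leq t\leq T}\|v(t)\|_{H^\sigma}\leq C\|v(0)\|_{H^\sigma}.
\end{equation*}
\end{proposition}
The choice $v=\partial_ju$ gains a quarter of a derivative at a time, which gives (a). The choice $\sigma=0$ gives (b).

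Finally, we record two cases with $\M=\mathbb{S}^2$ and $J(p)=p\,\times$. The first follows by rescaling time. In the second, a time dependent rotation about $e_3$ removes the field $h$.
\begin{corollary}
The following equations are globally well-posed for large data.
\begin{enumerate}
\item[(a)] $\partial_tu=u\times(-\Delta u+\varepsilon(-\Delta)^\alpha u)$ in $H^\alpha_Q(\R^2)$, for all $\varepsilon>0$ and $\alpha>1$.
\item[(b)] The undamped model of frustrated magnets $\partial_tu=u\times(\Delta^2u+\Delta u-he_3)$ in $H^2_{e_3}(\R^d)$, for $d\in\{2,3\}$ and $h\in\R$.
\end{enumerate}
\end{corollary}

\section{Linear estimates}
In this section we fix the frequency decompositions and prove Proposition \ref{prop:linear}. Let $\chi\in C_c^\infty(B(0,2))$ be radial and equal to one on $B(0,1)$. For real $\lambda>0$ let $P_{\leq\lambda}$ have symbol $\chi(\xi/\lambda)$. Set $P_1=P_{\leq1}$ and $P_N=P_{\leq N}-P_{\leq N/2}$ for $N\geq2$. We write $\tP_N$ for the sum of the $P_M$ with $N/16\leq M\leq16N$.

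The symbol of $L$ is $\ell(\xi)=|\xi|^a+c|\xi|^2$, and $a>2$. Hence, there is $N_*\geq 2^{10}$ such that for $N\geq N_*$ the Hessian of $N^{-a}\ell(N\cdot)$ is uniformly nondegenerate on $1/32\leq|\xi|\leq32$, and the radial derivative is comparable to one there. For these $N$ we split $P_N=\sum_\e P_{N,\e}$ with a smooth angular partition of unity. Here, $\e$ runs through $\pm e_1,\ldots,\pm e_d$, and on the support of the symbol of $P_{N,\e}$
\begin{equation}
\label{eq:velocity}
\xi\cdot\e\sim N,\qquad \e\cdot\nabla\ell(\xi)\sim N^{2\beta}.
\end{equation}
Suppose that $h$ has spatial frequencies $\lesssim N$. Bernstein's inequality in $x_j$ or in $x'$, and the fundamental theorem of calculus in $t$, give
\begin{equation}
\label{eq:Bernstein}
\begin{split}
\|h\|_Y&\lesssim N^{1/2}\|h\|_{L^2_{t,x}},\\
\|h\|_X&\lesssim N^{\frac{d-1}2}\Big(\|h(0)\|_{L^2}+\min\big(\|\partial_th\|_{L^1_tL^2_x},\|h\|^{1/2}_{L^2_{t,x}}\|\partial_th\|^{1/2}_{L^2_{t,x}}\big)\Big).
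\end{split}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
For $N<N_*$ use \eqref{eq:Bernstein}. Let $N\geq N_*$ and $\e=\pm e_j$. We replace the variable $\xi_j$ by $\ell(\xi)$ and apply Plancherel's theorem in $(x',t)$. By \eqref{eq:velocity} this bounds $P_{N,\e}e^{itL}\phi$ in $L^\infty_{x_j}L^2_{x',t}$ by $N^{-\beta}\|\phi\|_{L^2}$.

Let $G(t,x)$ be the kernel of $P_N^2e^{itL}$. Stationary phase gives $|G|\lesssim N^d\langle N^at\rangle^{-d/2}$. If $N|x|\gg\langle N^at\rangle$, integration by parts gives $|G|\lesssim N^d(N|x|)^{-2}$. Thus, $\sup_{x',|t|\leq1}|G|\lesssim N^d\langle Nx_j\rangle^{-1}$, and the exponent $-1$ improves to $-2$ for $N|x_j|\gg N^a$. The integral in $x_j$ is $O(N^{d-1}\log N)$. The second estimate follows by $TT^*$ and Young's inequality.
\end{proof}

\section{Function spaces}
\subsection{Dyadic norms}
We use the real inner product $\langle\cdot,\cdot\rangle$ on $L^2(\R^d)$. Transposes refer to real inner products as well. Besides $X$ and $Y$ we need $Z=\bigcap_jL^1_{x_j}L^\infty_{x',t}$. Intersections carry the maximum of the norms. By H\"older's inequality,
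\begin{equation}
\label{eq:Holder}
\begin{gathered}
\|fg\|_{L^2_{t,x}}\leq\|f\|_X\|g\|_Y,\qquad \|fg\|_Z\leq\|f\|_X\|g\|_X,\\
\|Afg\|_{L^1_{t,x}}\leq\|A\|_Z\|f\|_Y\|g\|_Y.
\end{gathered}
\end{equation}
We define
\begin{equation*}
\|z\|_{Y_N}=\|z\|_{L^\infty_tL^2_x}+N^\beta\|z\|_Y,\qquad \|z\|_{S_N}=\|z\|_{Y_N}+N^{\delta-\beta}\|z\|_X,
\end{equation*}
\begin{equation*}
\|w\|^2_{Y^\sigma}=\sum_NN^{2\sigma}\|P_Nw\|_{Y_N}^2,\qquad \|w\|_{S^\sigma}^2=\sum_NN^{2\sigma}\|P_Nw\|^2_{S_N},
\end{equation*}
and $\|r\|_{S_N^*}=\sup\{|\int_I\langle r,\phi\rangle dt| : \|\phi\|_{S_N}\leq1\}$. The norms of $X,Y,Z,S_N$ are invariant under spatial translations and monotone in the absolute value.

Let $U^2_L$ and $V^2_L\subseteq L^\infty_tL^2_x$ be the right-continuous $U^2$- and $V^2$-spaces on $I$ adapted to $e^{itL}$. The atoms of $U^2_L$ are the functions $\sum_k1_{I_k}e^{itL}\phi_k$ with disjoint intervals $I_k$ and $\sum_k\|\phi_k\|_{L^2}^2=1$. We use two results from \cite[Section~2]{HHK}. Firstly, if $\partial_tz=iLz+r$ with $r\in L^1_tL^2_x$, then
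\begin{equation}
\label{eq:duality}
\|z\|_{U^2_L}\lesssim\|z(0)\|_{L^2}+\sup_{\|\phi\|_{V^2_L}\leq1}\Big|\int_I\langle r,\phi\rangle dt\Big|.
\end{equation}
Secondly, let a linear map $\mathcal{T}$ into a Banach space have norm at most $C_1$ on $U^2_L$ and at most $C_2\geq C_1$ on $L^\infty_tL^2_x$. Then, by \cite[Proposition~2.20]{HHK},
\begin{equation}
\label{eq:interpolation}
\|\mathcal{T}\phi\|\lesssim C_1(1+\log(C_2/C_1))\|\phi\|_{V^2_L}.
\end{equation}
The squares of the norms of $X$ and $L^\infty_{x_j}L^2_{x',t}$ are subadditive over disjoint time intervals. So Proposition \ref{prop:linear} and its proof extend to atoms. Since $\beta-\delta>(d-1)/2$, there is $\delta'>0$ with
\begin{equation}
\label{eq:transfer}
\begin{gathered}
\|P_N\phi\|_{S_N}\lesssim\|\phi\|_{U^2_L},\qquad N^{\delta-\beta}\|P_N\phi\|_X\lesssim N^{-\delta'}\|\phi\|_{U^2_L},\\
\|\tP_N\phi\|_Y\lesssim N^{-\beta}\log(2N)\|\phi\|_{V^2_L}.
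\end{gathered}
\end{equation}
The last bound uses \eqref{eq:Bernstein} and \eqref{eq:interpolation}.

\subsection{Pointwise bounds up to translations}
We write $F\prec G_1\cdots G_k$ if
\begin{equation*}
|F(t,x)|\lesssim\int\prod_{i=1}^k|G_i(t,x+h_i)|\,d\nu(h_1,\ldots,h_k)
\end{equation*}
for a probability measure $\nu$ which does not depend on $(t,x)$. In the norms above, $F$ can then be estimated by \eqref{eq:Holder} like the product $G_1\cdots G_k$. The notation $F\prec_\lambda G_1\cdots G_k$ means that $\lambda^{-|\gamma|}\partial_x^\gamma F\prec G_1\cdots G_k$ for every $\gamma$, with constants depending on $\gamma$. This relation is compatible with products and with increasing $\lambda$. Integration by parts shows that
\begin{equation}
\label{eq:tails}
F\prec_\lambda G\quad\Longrightarrow\quad P_NF\prec\min(1,\lambda/N)^kG\quad\text{for all }k.
\end{equation}
\begin{lemma}
\label{lem:commutator}
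Let $\lambda\geq1$ and let $F$ be bounded. If $\nabla F\prec_\lambda G_1$ and $H\prec_\lambda G_2$, then $[L,F]H\prec_\lambda\lambda^{2\beta}G_1G_2$. In particular, $LF\prec_\lambda\lambda^{2\beta}G_1$.
\end{lemma}
\begin{proof}
The kernel $k$ of $LP_{\leq\lambda}$ satisfies $\int|y||k(y)|dy\lesssim\lambda^{a-1}=\lambda^{2\beta}$. Hence,
\begin{equation*}
[LP_{\leq\lambda},F]H=\int k(y)(F(\cdot-y)-F)H(\cdot-y)\,dy\prec\lambda^{2\beta}G_1G_2 .
\end{equation*}
Fix an integer $m>\alpha$ and write the piece of $L$ at frequency $\mu=2^j\lambda$, $j\geq1$, as $L_\mu\Delta^m$. In the same way,
\begin{equation*}
[L_\mu\Delta^m,F]H=L_\mu[\Delta^m,F]H+[L_\mu,F]\Delta^mH\prec\mu^{a-2m}\lambda^{2m-1}G_1G_2,
\end{equation*}
which can be summed in $j$. Derivatives are covered by the Leibniz rule. For the last claim take $H=1$.
\end{proof}

\section{Gauge transform}
\label{section:gauge}
Let $\Pi(p)$ be the orthogonal projection onto $T_p\M$. Let $\pi$ be the nearest point projection onto $\M$, extended smoothly from a tubular neighbourhood to $\R^n$. We have $\Pi\,d\Pi\,\Pi=0$, and the K\"ahler condition reads $\Pi\,dJ\,\Pi=0$. Differentiating $J(1-\Pi)=0$ then yields
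\begin{equation}
\label{eq:Kahler}
\Pi\,dJ=J\,d\Pi .
\end{equation}
The bundle $u^*T\M$ may be nontrivial. So we embed it into a trivial bundle instead of choosing a basis.
\begin{lemma}
\label{lem:frame}
There is a smooth family of real-linear maps $E_*(p):\R^n\to\C^n$, $p\in\M$, with $E_*^TE_*=\Pi$ and $E_*J=iE_*$, such that $dE_*[\zeta]E_*^T=0$ at $Q$ for all $\zeta\in T_Q\M$.
\end{lemma}
\begin{proof}
The map $E_0=(\Pi-iJ)/\sqrt2$ has the first two properties. At $Q$ set $P=E_0E_0^T$ and $C_\zeta=dE_0[\zeta]E_0^T=C_\zeta P$. Both are complex-linear. Indeed, $E_0^Ti=JE_0^T$, and
\begin{equation}
\label{eq:complexlinear}
dE_0\,E_0^Ti=(i\,dE_0-E_0\,dJ)E_0^T=i\,dE_0\,E_0^T
\end{equation}
by the K\"ahler condition. Differentiating $E_0^TE_0=\Pi$ shows that $PC_\zeta$ is skew. Thus, $W_\zeta=C_\zeta-C_\zeta^T-PC_\zeta$ is skew-Hermitian and $W_\zeta P=C_\zeta$. Take $E_*(p)=\exp(-W_{\Pi(Q)(p-Q)})E_0(p)$.
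\end{proof}

Until the end of the proof of Proposition \ref{prop:linearized}, $u$ is a smooth solution on $I$ with $\sup_t|u(t)|_s\leq R$. Implicit constants may depend on $R$, $s$ and $\sigma$. Set
\begin{equation*}
u_{\leq\lambda}=P_{\leq\lambda}u,\qquad f_\lambda=\lambda\partial_\lambda u_{\leq\lambda},\qquad g_\lambda=\nabla u_{\leq100\lambda}.
\end{equation*}
The function $f_\lambda$ has frequencies in $\lambda\leq|\xi|\leq2\lambda$, and $\|f_\lambda\|_{L^\infty}\lesssim\lambda^{-\delta}$. Choose $\lambda_0=\lambda_0(R)\geq1$ such that $u_{\leq\lambda}$ takes values in the tubular neighbourhood for $\lambda\geq\lambda_0$. Let $p^\lambda=\pi(u_{\leq\lambda})$, $\Pi^\lambda=\Pi(p^\lambda)$ and $J^\lambda=J(p^\lambda)$. By the chain rule, every smooth $\Phi$ satisfies
\begin{equation}
\label{eq:chain}
\Phi(u_{\leq\lambda})\prec_\lambda1,\qquad\nabla\Phi(u_{\leq\lambda})\prec_\lambda g_\lambda,\qquad\lambda\partial_\lambda\Phi(u_{\leq\lambda})\prec_\lambda f_\lambda .
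\end{equation}
A dot denotes $\partial_\lambda$, and the superscript $\lambda$ is omitted in computations. Define $E^\lambda$ by
\begin{equation*}
\dot E^\lambda=E^\lambda\dot\Pi^\lambda,\qquad E^{\lambda_0}=E_*(p^{\lambda_0}).
\end{equation*}
Then
\begin{equation}
\label{eq:frameidentities}
E^TE=\Pi,\qquad EJ=iE,\qquad\partial_\lambda(EE^T)=0 .
\end{equation}
For the first identity note that both sides solve $\dot B=\dot\Pi B+B\dot\Pi$. It implies $E=E\Pi$ and $E\dot\Pi\Pi=0$, which gives the third. By \eqref{eq:Kahler}, both sides of the second solve $\dot B=B\dot\Pi$.

Since $\int\|\dot\Pi\|_{L^\infty}d\lambda\lesssim1$, Gronwall's inequality and induction on the number of derivatives give
\begin{equation}
\label{eq:framebounds}
E^\lambda\prec_\lambda1,\qquad\lambda\dot E^\lambda\prec_\lambda f_\lambda .
\end{equation}
As $u$ is smooth, $E^\lambda$ converges with all derivatives to a limit $E^\infty$. By \eqref{eq:tails} and \eqref{eq:framebounds}, $\|P_N(E^\infty-E_*(Q))\|_{L^2}\lesssim N^{-s}$. So $E^\infty-E_*(Q)$ is bounded in $H^{s-\delta}$, and $s-\delta>d/2$. For tangent fields $v$ along $u$ and $w=E^\infty v$, we have $v=(E^\infty)^Tw$ and conclude that
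\begin{equation}
\label{eq:equivalence}
\|w\|_{H^\sigma}\sim\|v\|_{H^\sigma}\qquad(0\leq\sigma\leq s-3/4).
\end{equation}

Let $A_j^\lambda=(\partial_jE^\lambda)(E^\lambda)^T$ for $0\leq j\leq d$, where $\partial_0=\partial_t$. These matrices are complex-linear, as in \eqref{eq:complexlinear}. We have $\dot A_j=2(\partial_jE)\dot\Pi E^T+E(\partial_j\dot\Pi)E^T$. In the first term use $\dot\Pi E^T=(1-\Pi)\dot\Pi E^T$ and $(\partial_jE)(1-\Pi)=E\partial_j\Pi$. For the second differentiate $\Pi\dot\Pi\Pi=0$. The result is
\begin{equation}
\label{eq:curvature}
\dot A_j=E[\partial_j\Pi,\dot\Pi]E^T.
\end{equation}
If $v$ solves \eqref{eq:linearized}, then by \eqref{eq:Kahler} and \eqref{eq:frameidentities} the function $w=E^\infty v$ solves
\begin{equation}
\label{eq:gauged}
\partial_tw=iLw+H^\infty w,
\end{equation}
where, for $\lambda_0\leq\lambda\leq\infty$ and $p^\infty=u$,
\begin{equation*}
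\begin{split}
H^\lambda w&=i[E^\lambda,L](E^\lambda)^Tw+A_0^\lambda w+V^\lambda w,\\
V^\lambda w&=iE^\lambda\,d\Pi(p^\lambda)[(E^\lambda)^Tw]\,(1-\Pi^\lambda)Lp^\lambda .
\end{split}
\end{equation*}
The next proposition exhibits the two factors announced in the introduction.
\begin{proposition}
\label{prop:structure}
For $K\geq\lambda_0$ we can write $H^\infty=H^K+\int_K^\infty F_\lambda\frac{d\lambda}\lambda$. For every $z$ with frequencies $|\xi|\leq2N$, the operators $F_\lambda$ satisfy, uniformly in $K$,
\begin{equation}
\label{eq:type}
F_\lambda z,\ F_\lambda^Tz\prec_{\lambda+N}(\lambda+N)^{2\beta}f_\lambda\,g_\lambda\,z .
\end{equation}
\end{proposition}
\begin{proof}
We differentiate the three parts of $H^\lambda$ in $\lambda$. By \eqref{eq:frameidentities} and $E\dot\Pi\Pi=0$,
\begin{equation*}
\partial_\lambda\big([E,L]E^T\big)=E\dot\Pi LE^T+EL\dot\Pi E^T=E\dot\Pi[L,\Pi]E^T-E[L,\Pi]\dot\Pi E^T .
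\end{equation*}
After multiplication by $\lambda$, both terms satisfy \eqref{eq:type} by Lemma \ref{lem:commutator}, \eqref{eq:chain} and \eqref{eq:framebounds}.

The other two parts are multiplication operators. It suffices to write their increments as integrals of matrices which are $\prec_\lambda\lambda^{2\beta}f_\lambda g_\lambda$. We have $Lp\prec_\lambda\lambda^{2\beta}g_\lambda$, and because $\dot p$ is tangent,
\begin{equation*}
\lambda\partial_\lambda\big((1-\Pi)Lp\big)=-\lambda\dot\Pi Lp+(1-\Pi)[L,\Pi]\lambda\dot p\prec_\lambda\lambda^{2\beta}f_\lambda g_\lambda .
\end{equation*}
If $\lambda\partial_\lambda$ falls on another factor of $V^\lambda$, it produces $f_\lambda$. This settles $V^\lambda$.

By \eqref{eq:curvature}, $\lambda\dot A_0^\lambda$ is a linear expression in $P_{\leq\lambda}\partial_tu$ with coefficients $\prec_\lambda f_\lambda$. The equation gives
\begin{equation*}
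\partial_tu=J^{100\lambda}Lp^{100\lambda}+\int_{100\lambda}^\infty\mu\partial_\mu(J^\mu Lp^\mu)\frac{d\mu}\mu .
\end{equation*}
The first term is $\prec_\lambda\lambda^{2\beta}g_\lambda$, so its contribution is of the required form. The integrand equals
\begin{equation*}
(\mu\partial_\mu J^\mu)Lp^\mu+J^\mu[L,\pi'(u_{\leq\mu})]f_\mu+J^\mu\pi'(u_{\leq\mu})Lf_\mu .
\end{equation*}
The first two summands are $\prec\mu^{2\beta}f_\mu g_\mu$. After applying $P_{\leq\lambda}$, we may replace the coefficient of $Lf_\mu$ in the third by
\begin{equation*}
(1-P_{\leq\mu/4})\big(J^\mu\pi'(u_{\leq\mu})\big)\prec\mu^{-1}g_\mu .
\end{equation*}
So the third obeys the same bound. Using $\|f_\lambda\|_{L^\infty}\lesssim\lambda^{-\delta}$, the contribution of the integrand to $\lambda\dot A_0^\lambda$ is $\prec_\mu\lambda^{-\delta}\mu^{2\beta}f_\mu g_\mu$. We integrate over $K\leq\lambda\leq\mu/100$ against $d\lambda/\lambda$ and include the result in $F_\mu$.
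\end{proof}

\section{Nonlinear estimates}
Here we estimate the two parts of $H^\infty$, and then recover $u$ from the gauged derivatives. Let $D\geq1$ satisfy
\begin{equation}
\label{eq:bootstrap}
\|P_N(u-Q)\|_{S_N}\leq DN^{-s}\quad\text{for all }N.
\end{equation}
Any dependence of the constants on $D$ or $K$ is indicated. Since $s\geq\alpha$, \eqref{eq:bootstrap} implies
\begin{equation}
\label{eq:fg}
\|f_\lambda\|_X\lesssim D\lambda^{-s+\beta-\delta},\qquad\|f_\lambda\|_Y\lesssim D\lambda^{-s-\beta},\qquad\|g_\lambda\|_X\lesssim D\lambda^{\frac12-\delta}.
\end{equation}
\begin{proposition}
\label{prop:high}
Assume \eqref{eq:bootstrap} and let $q=\min(N/M,M/N)$. Then
\begin{equation}
\label{eq:high}
\Big|\int_I\langle F_\lambda P_Mw,P_N\phi\rangle dt\Big|\lesssim D^2\lambda^{-\delta}q^{s-\frac12}\|P_Mw\|_{S_M}\|P_N\phi\|_{S_N}.
\end{equation}
The estimate remains true with $\log(2\lambda MN)\|\phi\|_{V^2_L}$ in place of $\|P_N\phi\|_{S_N}$.
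\end{proposition}
\begin{proof}
By the symmetry of \eqref{eq:type} we may assume that $M\leq N$. Normalize the two norms on the right to one and set $\rho=\lambda+M$. By \eqref{eq:type}, \eqref{eq:tails} and \eqref{eq:Holder}, the left-hand side is bounded by
\begin{equation*}
\min(1,\rho/N)^k\rho^{2\beta}\min\big(\|f_\lambda\|_X\|P_Mw\|_Y,\|f_\lambda\|_Y\|P_Mw\|_X\big)\|g_\lambda\|_X\|P_N\phi\|_Y
\end{equation*}
for any $k$. If $\lambda\leq M$, the first entry of the minimum and \eqref{eq:fg} give
\begin{equation*}
D^2q^kM^{2\beta}\lambda^{-s+\beta-\delta}M^{-\beta}\lambda^{\frac12-\delta}N^{-\beta}=D^2\lambda^{\alpha-s-2\delta}q^{k+\beta},
\end{equation*}
which suffices. If $\lambda\geq M$, the second entry gives
\begin{equation*}
D^2\min(1,\lambda/N)^k\lambda^{2\beta}\lambda^{-s-\beta}M^{\beta-\delta}\lambda^{\frac12-\delta}N^{-\beta}\leq D^2\lambda^{-\delta}q^\beta\,\lambda^{\alpha-s}\min(1,\lambda/N)^k .
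\end{equation*}
For $k\geq s-\alpha$ the product of the last two factors is at most $N^{\alpha-s}\leq q^{s-\alpha}$. This proves \eqref{eq:high}.

Estimating $f_\lambda$ and $g_\lambda$ in $L^\infty$ also bounds the left-hand side by
\begin{equation*}
(\lambda MN)^a\|P_Mw\|_{S_M}\|\phi\|_{L^\infty_tL^2_x}.
\end{equation*}
The last claim follows from \eqref{eq:interpolation} and \eqref{eq:transfer}.
\end{proof}

We turn to $H^K$. Let $A=(A_1^K,\ldots,A_d^K)$, let $k_N$ be the kernel of $L\tP_N$, and set
\begin{equation*}
\mathcal{A}_Nz=i\sum_{j=1}^dA_j^K\big((x_jk_N)*z\big).
\end{equation*}
It is essential that the first bound below does not depend on $K$.
\begin{proposition}
\label{prop:low}
Let $K\geq\lambda_0$ and $T\leq K^{-a}$. Then $\|A\|_Z\lesssim1$, $\|\nabla A\|_Z\lesssim_K1$ and $\|P_NH^Kw\|_{L^2}\lesssim_{K,N}\|w\|_{L^2}$. For $N\geq N_*$ we have
\begin{equation*}
P_{N,\e}H^Kw=\mathcal{A}_NP_{N,\e}w+r_{N,\e}+r'_{N,\e},
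\end{equation*}
where
\begin{align*}
\Big|\int_I\langle r_{N,\e},\phi\rangle dt\Big|&\lesssim_KN^{2\beta-1}\|\tP_Nw\|_Y\|\phi\|_Y,\\
\sum_NN^{2\sigma}\|r'_{N,\e}\|^2_{L^1_tL^2_x}&\lesssim_KT^2\|w\|^2_{L^\infty_tH^\sigma}.
\end{align*}
\end{proposition}
\begin{proof}
The function $J(u)$ is a multiplier on $H^{\pm\alpha}$, so $\|\partial_tu\|_{H^{-\alpha}}\lesssim1$. By \eqref{eq:Bernstein} and $T\leq K^{-a}$,
\begin{equation*}
\|P_N(u-Q)\|_X\lesssim N^{\frac{d-1}2-\alpha}\leq N^{-\frac12-\delta}\qquad(N\leq1000K).
\end{equation*}
Hence, $\|f_\lambda\|_X\lesssim\lambda^{-\frac12-\delta}$ and $\|g_\lambda\|_X\lesssim\lambda^{\frac12-\delta}$ for $\lambda\leq K$. For $j\geq1$, Lemma \ref{lem:frame} and \eqref{eq:curvature} give
\begin{equation*}
A_j^{\lambda_0}\prec_{\lambda_0}(u_{\leq\lambda_0}-Q)g_{\lambda_0},\qquad\lambda\dot A_j^\lambda\prec_\lambda f_\lambda g_\lambda .
\end{equation*}
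By \eqref{eq:Holder} we obtain $\|A\|_Z\lesssim1+\int_1^\infty\lambda^{-2\delta}\frac{d\lambda}{\lambda}$ and $\|\nabla A\|_Z\lesssim_K1$. Similarly, \eqref{eq:framebounds} yields $\|\nabla E^K\|_X\lesssim_K1$.

Write $E=E^K$. All spatial derivatives of $E$, $A_0^K$ and $V^K$ are bounded in terms of $K$. This gives the bound for $P_NH^K$, and $P_{N,\e}(A_0^K+V^K)w$ can be put into $r'_{N,\e}$. By separation of Fourier supports, the operator
\begin{equation*}
P_{N,\e}\big([E,L]E^T-[E,L\tP_N]E^T\tP_N\big)
\end{equation*}
has norm $O_{K,k}(N^{-k})$ on $L^2$ for every $k$. Its contribution is put into $r'_{N,\e}$, too.

The kernel of $[E,L\tP_N]E^T$ is $k_N(x-y)(E(x)-E(y))E(y)^T$. With $y_\tau=y+\tau(x-y)$,
\begin{multline*}
(E(x)-E(y))E(y)^T=(x-y)\cdot A(x)\\
+\int_0^1(x-y)\cdot\big\{A(y_\tau)-A(x)+\nabla E(y_\tau)(E(y)-E(y_\tau))^T\big\}d\tau .
\end{multline*}
The first term produces $\mathcal{A}_N$. Since $\int|x|^2|k_N|dx\lesssim N^{2\beta-1}$, the integral produces terms which are $\prec N^{2\beta-1}\nabla A\,\tP_Nw$ or $\prec N^{2\beta-1}\nabla E\,\nabla E\,\tP_Nw$. Finally, $A$ is complex-linear, so that $[P_{N,\e},\mathcal{A}_N]\tP_Nw\prec N^{2\beta-1}\nabla A\,\tP_Nw$. These terms form $r_{N,\e}$, and \eqref{eq:Holder} completes the proof.
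\end{proof}

\begin{lemma}
\label{lem:recover}
Assume \eqref{eq:bootstrap}, and suppose that $w=E^\infty\partial_ju$ satisfies $\|w\|_{S^{s-1}}\lesssim1$. Then $\|P_N\partial_ju\|_{S_N}\lesssim N^{1-s}(1+DN^{-\delta})$ for $N\geq N_*$.
\end{lemma}
\begin{proof}
Only the $X$- and $Y$-norms need to be estimated. Write $E=E^\infty=E^{\lambda_0}+\int_{\lambda_0}^\infty\dot E^\lambda d\lambda$. By \eqref{eq:tails}, \eqref{eq:framebounds} and \eqref{eq:fg}, for $M\geq2$,
\begin{equation*}
\|P_ME\|_X\lesssim DM^{-s+\beta-\delta},\qquad\|P_ME\|_Y\lesssim DM^{-s-\beta}.
\end{equation*}
We decompose
\begin{equation*}
P_N\partial_ju=P_N(E^TP_{\leq N/8}w)+\sum_{M\geq N/4}P_N(E^TP_Mw).
\end{equation*}
In the first term $E$ has frequency $\sim N$, and $\|P_{\leq N/8}w\|_{L^\infty}\lesssim N^{1-\delta}$ because $w$ is bounded in $H^{\alpha-1}$. This term contributes $DN^{1-s-\delta}$.

The $Y$-norm of the sum is $\lesssim\sum_{M\geq N/4}M^{1-s-\beta}\lesssim N^{1-s-\beta}$. The terms with $M\leq16N$ are $O(N^{1-s+\beta-\delta})$ in $X$. For $M>16N$ the factor $E$ has frequency $\sim M$. By Young's inequality, $\|P_Nh\|_X\lesssim N^{1/2}\|h\|_Z$. So these terms have total $X$-norm
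\begin{equation*}
\lesssim DN^{\frac12}\sum_{M>16N}M^{-s+\beta-\delta}M^{1-s+\beta-\delta}\lesssim DN^{\frac12+2(\alpha-s)-2\delta}\leq DN^{-\delta}N^{1-s+\beta-\delta}.\qedhere
\end{equation*}
\end{proof}

\section{Energy estimates}
\subsection{The linearized equation}
The large term $\mathcal{A}_N$ is handled by a weighted energy estimate (cf. \cite{Doi}).
\begin{proposition}
\label{prop:weight}
For $B\geq1$ there is $\kappa=\kappa(B)>0$ with the following property. Let $N\geq N_*$, $\|A\|_Z\leq B$ and $\|\nabla A\|_Z\leq\kappa N$. If $z=P_{N,\e}w$ solves $\partial_tz=iLz+\mathcal{A}_Nz+r$, then
\begin{equation*}
\|z\|^2_{Y_N}\lesssim_B\|z(0)\|_{L^2}^2+\|r\|_{S_N^*}\|z\|_{S_N}.
\end{equation*}
\end{proposition}
\begin{proof}
By symmetry let $\e=e_1$. Define the following functions of $x_1$:
\begin{equation*}
\vartheta=\frac{\kappa N}{(1+\kappa N|x_1|)^2},\qquad b_0=\sup_{x',t}|A|,\qquad b_1=\sup_{x',t}|\nabla A|.
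\end{equation*}
For fixed $y\in\R$ and a large constant $C_0$, independent of $B$, set
\begin{equation*}
\omega=\vartheta(\cdot-y)+\vartheta*\Big(b_0+\frac{b_1}{\kappa N}\Big),\qquad m(x_1)=\exp\Big(C_0\int_{-\infty}^{x_1}\omega\Big).
\end{equation*}
Averaging over intervals of length $(\kappa N)^{-1}$ shows that $|A|\lesssim\omega$. Moreover, $\|\omega\|_{L^1}\lesssim B$ and $\|\omega\|_{L^\infty}\lesssim\kappa NB$. So $1\leq m\lesssim_B1$, and $m'=C_0\omega m$ varies slowly:
\begin{equation*}
m'(x_1)\leq m'(x_1+h)(1+\kappa'N|h|)^3,\qquad\kappa'=C(B,C_0)\kappa .
\end{equation*}
We will take $\kappa'\leq1$. Then multipliers with kernels $O(N^d\langle Nx\rangle^{-k})$, $k$ large, are bounded on $L^2(m'dx)$ with constants independent of $B$ and $C_0$. Let $\mathcal{N}=N^{2\beta}\int m'|z|^2dx$. We have
\begin{equation*}
\frac{d}{dt}\int m|z|^2dx=\langle i[m,L\tP_N]z,z\rangle+2\langle m\mathcal{A}_Nz,z\rangle+2\langle r,mz\rangle .
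\end{equation*}
Since $m|A|\lesssim m'/C_0$, the second term is $O(C_0^{-1})\mathcal{N}$. In the kernel of the first term we insert
\begin{equation*}
m(x_1)-m(x_1-h)=hm'(x_1)+O\big(\kappa'N^{-1}\langle Nh\rangle^4m'(x_1)\big).
\end{equation*}
It becomes $-\langle m'(\partial_1\ell)(\nabla/i)z,z\rangle+O(\kappa')\mathcal{N}$. By \eqref{eq:velocity}, on the Fourier support of $z$ we can write $\partial_1\ell=N^{2\beta}\psi^2$, where $\psi$ is a real bump function at scale $N$ with $\psi\sim1$ on this support. Commuting one factor $\psi(\nabla/i)$ with $m'$ costs another $O(\kappa')\mathcal{N}$. Inverting $\psi$ on the support gives $\mathcal{N}\lesssim N^{2\beta}\int m'|\psi(\nabla/i)z|^2dx$.

Choosing first $C_0$ large and then $\kappa$ small, we arrive at
\begin{equation*}
\frac{d}{dt}\int m|z|^2dx+c_0\mathcal{N}\leq2\langle r,mz\rangle,\qquad c_0>0.
\end{equation*}
Integrate in time and use $\|1_{[0,t]}mz\|_{S_N}\lesssim_B\|z\|_{S_N}$. Since $z=\tP_Nz$, we also have
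\begin{equation*}
\|z(t,y,\cdot)\|_{L^2_{x'}}^2\lesssim\kappa^{-1}\int\vartheta(x_1-y)|z|^2dx\lesssim_BN^{-2\beta}\mathcal{N}.
\end{equation*}
Taking the supremum over $y$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linearized}]
Let $w=E^\infty v$. Then $w\in L^\infty_tH^{\sigma+\alpha}$ and $\partial_tw\in L^\infty_tH^{\sigma-\alpha}$. By \eqref{eq:Bernstein}, $\|w\|_{S^\sigma}$ is finite.

\emph{Step 1.} We claim that under \eqref{eq:bootstrap}, and for $T$ small in terms of $R$ and $D$,
\begin{equation}
\label{eq:Sbound}
\|w\|_{S^\sigma}\lesssim\|w(0)\|_{H^\sigma},
\end{equation}
with a constant independent of $D$. Let $K\geq\lambda_0$ and $T\leq K^{-a}$. By Proposition \ref{prop:low} there is $N_0\geq N_*$, depending on $K$, such that Proposition \ref{prop:weight} applies for $N\geq N_0$ with $B\lesssim1$. With suitable constants, set
\begin{equation*}
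\eta=D^2K^{-\delta/2}+C(K)N_0^{-1}+C(K,N_0)T^{1/2}.
\end{equation*}
For $N\geq N_0$ we project \eqref{eq:gauged} with $P_{N,\e}$. The source term in Proposition \ref{prop:weight} is
\begin{equation*}
r_{N,\e}+r'_{N,\e}+P_{N,\e}\int_K^\infty F_\lambda w\frac{d\lambda}{\lambda}.
\end{equation*}
We multiply its $S_N^*$-norm by $N^\sigma$ and take the $\ell^2$-norm in $N$. By Propositions \ref{prop:high} and \ref{prop:low} and Schur's test, the result is $\lesssim\eta\|w\|_{S^\sigma}$. Here we used $s-\frac12-\sigma\geq\frac14$.

For $N<N_0$ we use the plain $L^2$-identity for $P_Nw$, with $P_NH^Kw$ estimated in $L^1_tL^2_x$. For these $N$, \eqref{eq:Bernstein} gives $N^\beta\|P_Nw\|_Y\lesssim N_0^\alpha T^{1/2}\|P_Nw\|_{L^\infty_tL^2_x}$. Altogether, if $\eta\leq1$,
\begin{equation}
\label{eq:Ybound}
\|w\|_{Y^\sigma}^2\lesssim\|w(0)\|^2_{H^\sigma}+\eta\|w\|^2_{S^\sigma}.
\end{equation}

For the $X$-norms we apply \eqref{eq:duality} to $P_Nw$, replacing the test function $\phi$ by $\tP_N\phi$. By \eqref{eq:Holder} and \eqref{eq:transfer},
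\begin{equation*}
\Big|\int_I\langle\mathcal{A}_NP_{N,\e}w,\tP_N\phi\rangle dt\Big|\lesssim\log(2N)\,N^\beta\|P_Nw\|_Y\|\phi\|_{V^2_L}.
\end{equation*}
The other terms are estimated as before, now using the last bound in \eqref{eq:transfer} and the $V^2_L$-version of Proposition \ref{prop:high}. Because $\log(2\lambda MN)\lesssim\lambda^{\delta/2}q^{-1/8}\log(2N)$, only a factor $\log(2N)$ is lost. It is absorbed by $N^{-\delta'}$ in \eqref{eq:transfer}. Thus,
\begin{equation}
\label{eq:Xbound}
\|w\|_{S^\sigma}\lesssim\|w(0)\|_{H^\sigma}+\|w\|_{Y^\sigma}+\eta\|w\|_{S^\sigma}.
\end{equation}
The implicit constants in \eqref{eq:Ybound} and \eqref{eq:Xbound} are independent of $D$, $K$ and $N_0$. We make $\eta$ small by choosing $K$, $N_0$ and $T$ in this order. This proves \eqref{eq:Sbound}.

\emph{Step 2.} We remove the assumption \eqref{eq:bootstrap}. Let $D(T)$ be the smallest $D\geq1$ for which it holds on $[0,T]$. As $u$ is smooth, $D(T)$ is finite and continuous. By \eqref{eq:Bernstein}, $D(0+)\lesssim1$.

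The fields $v=\partial_ju$ solve \eqref{eq:linearized}. Whenever Step 1 applies, it gives $\|E^\infty\partial_ju\|_{S^{s-1}}\lesssim1$ by \eqref{eq:equivalence}. Lemma \ref{lem:recover} then yields
\begin{equation*}
N^s\|P_N(u-Q)\|_{S_N}\lesssim1+N^{-\delta}D(T)\qquad(N\geq N_*).
\end{equation*}
Choose $N_1=N_1(R)\geq N_*$ such that the last term contributes at most $D(T)/2$ for $N\geq N_1$. For $N<N_1$ the left-hand side is $\lesssim_{N_1}1$ by \eqref{eq:Bernstein} and $\|\partial_tu\|_{H^{-\alpha}}\lesssim1$. Hence, $D(T)\leq C_*+D(T)/2$, with $C_*\geq D(0+)$ depending only on $R$ and $s$.

Let $T_0$ be the time given by Step 1 for $D=4C_*$, for both regularities $s-1$ and $\sigma$. For $T\leq T_0$ we have shown that $D(T)\leq4C_*$ implies $D(T)\leq2C_*$. By continuity, $D(T)\leq2C_*$ for all $T\leq T_0$. Now \eqref{eq:Sbound} and \eqref{eq:equivalence} give the proposition.
\end{proof}

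\subsection{Smooth solutions}
It remains to construct local smooth solutions. To avoid a loss of derivatives we differentiate in time rather than in space (cf. \cite{PTV}). Set $s_0=\alpha+a+d$.
\begin{proposition}
\label{prop:smooth}
For $u_0\in H^\infty_Q$ there is a unique maximal solution $u\in C([0,T^*),H_Q^\infty)$ to \eqref{eq:SM}. If $T^*<\infty$, then $|u(t)|_{s_0}$ is unbounded. Two smooth solutions on $[0,T]$ satisfy
\begin{equation}
\label{eq:difference}
\|u(t)-u'(t)\|_{H^\alpha}\leq C\|u(0)-u'(0)\|_{H^\alpha},
\end{equation}
where $C$ depends on $T$ and on their norms in $L^\infty_tH^{s_0}_Q$.
\end{proposition}
\begin{proof}
Let $\Lambda=(1-\Delta)^{1/2}$ and $\theta=\min(1,a-d)$. Fix $C_1$ with $\ell+C_1\sim\langle\xi\rangle^a$. In this proof $U$ is $\R^n$-valued, constants may depend on $|U|_{s_0}$ or $|u|_{s_0}$, and $O(\cdot)$ refers to $L^2$. We use the standard product and composition estimates in $H^r$. By interpolation,
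\begin{equation}
\label{eq:convex}
|U|_{r_1}|U|_{r_2}\lesssim|U|_r\quad\text{if }r_1,r_2\leq r\text{ and }r_1+r_2\leq r+s_0 .
\end{equation}
For a smooth symbol $\psi$ of order $r\geq1$, Young's inequality on the Fourier side gives
\begin{equation*}
\|[\psi(\nabla/i),f]g\|_{L^2}\lesssim\|f\|_{H^{d+1}}\|g\|_{H^{r-1}}+\min\big(\|f\|_{H^r}\|g\|_{H^d},\|f\|_{H^{r+d}}\|g\|_{L^2}\big).
\end{equation*}
Note that $\Lambda^r=\Lambda^{r-2}(1-\Delta)$ and that $L-\Lambda^a$ has order at most $a-\theta$. For smooth $\Phi$ it follows that
\begin{align}
\label{eq:para1}
\Lambda^r(\Phi(U)-\Phi(Q))&=\Phi'(U)\Lambda^r(U-Q)+O(|U|_{r-1})&&(r\geq2),\\
\label{eq:para2}
\Lambda^r(\Phi(U)Lf)&=\Phi(U)\Lambda^{r+a}f+O\big(\|f\|_{H^{r+a-\theta}}+|U|_{r+d}\|f\|_{H^a}\big)&&(r\geq1).
\end{align}

\emph{Step 1: Regularization.} Let $0<\varepsilon\leq1$ and $B=J-\varepsilon\Pi$. Similarly to \cite{KLPST}, we extend the damped flow off the target:
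\begin{equation*}
\partial_tU=\mathcal{F}(U):=B(\pi U)L(\pi U)-\varepsilon L(U-\pi U).
\end{equation*}
By \eqref{eq:para1} and \eqref{eq:para2},
\begin{equation*}
\begin{split}
\Lambda^r\mathcal{F}(U)&=\mathcal{B}(U)\Lambda^{r+a}(U-Q)+O(|U|_{r+a-\theta}),\\
\mathcal{B}&=(B\circ\pi)\pi'-\varepsilon(1-\pi').
\end{split}
\end{equation*}
On $\M$ we have $\mathcal{B}=J-\varepsilon$. So the symmetric part of $\mathcal{B}$ is at most $-\varepsilon/2$ in a neighbourhood of $\M$. As long as $U$ stays there, pairing with $\Lambda^{r+a}(U-Q)$ and interpolating gives $\frac{d}{dt}|U|^2_{r+\alpha}\lesssim_\varepsilon|U|^2_{r+\alpha}$.

The same estimate holds for the ordinary differential equations obtained by a sharp Fourier truncation of $\mathcal{F}$ and of $u_0-Q$. It also bounds $\partial_tU$ in $L^\infty$, so $U$ stays in the neighbourhood for a short time. By compactness there is a solution with $U-Q\in C([0,T],H^\infty)$, where $T$ depends on $\varepsilon$ and $|u_0|_{s_0}$. The vector $\nu=U-\pi U$ is normal at $\pi U$. Therefore,
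\begin{equation*}
\tfrac12\tfrac d{dt}\|\nu\|_{L^2}^2=\langle\nu,\partial_tU\rangle=-\varepsilon\langle\nu,L\nu\rangle\leq C_1\|\nu\|_{L^2}^2,
\end{equation*}
and $\nu=0$. We have solved $\partial_tu=B(u)Lu$ with values in $\M$.

\emph{Step 2: Bounds uniform in $0\leq\varepsilon\leq1$.} Write $\partial_t^{j+1}u=B(u)L\partial_t^ju+R_j$. Then $R_0=0$, and $R_j$ is a sum of terms
\begin{equation*}
B^{(m)}(u)(\partial_t^{i_1}u,\ldots,\partial_t^{i_m}u)L\partial_t^{i_0}u,\qquad m,i_1,\ldots,i_m\geq1,\quad i_0+\ldots+i_m=j .
\end{equation*}
We estimate one factor in $H^r$ and the others in $H^\alpha\subseteq L^\infty$, and use \eqref{eq:convex}. By induction on $j\geq1$,
\begin{equation*}
\|\partial_t^ju\|_{H^r}+\|R_j\|_{H^r}\lesssim|u|_{r+ja}\qquad(r\geq\alpha).
\end{equation*}
A second induction, using \eqref{eq:para2} and \eqref{eq:convex}, gives
\begin{equation*}
\Lambda^r\partial_t^ju=B(u)^j\Lambda^{r+ja}(u-Q)+O(|u|_{r+ja-\theta}).
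\end{equation*}
We have $|B^j\zeta|\geq|\Pi\zeta|$. By \eqref{eq:para1} with $\Phi=\pi$, the normal part of $\Lambda^r(u-Q)$ is $O(|u|_{r-1})$. After interpolation we obtain
\begin{equation*}
y_j:=\langle(L+C_1)\partial_t^ju,\partial_t^ju\rangle+|u|^2_{\alpha+(j-1)a}\sim|u|^2_{\alpha+ja}.
\end{equation*}
Let $v=\partial_t^ju$. The only term of top order in $\frac{d}{dt}y_j$ is $2\langle Lv,BLv\rangle\leq0$. Moreover,
\begin{equation*}
|\langle v,BLv\rangle|\lesssim\|v\|^2_{H^\alpha},\qquad|\langle(L+C_1)v,R_j\rangle|\lesssim\|v\|_{H^\alpha}\|R_j\|_{H^\alpha}.
\end{equation*}
Hence, $\frac{d}{dt}y_j\leq C(j,|u|_{s_0})y_j$. Since $|u|^2_{s_0}\leq y_3$, this closes for $j=3$ on an interval depending only on $|u_0|_{\alpha+3a}$. By Gronwall's inequality all higher norms are bounded on the same interval.

The solutions from Step 1 therefore extend to an interval independent of $\varepsilon$. A subsequence converges locally smoothly, and weakly in every $H^r$, to a solution of \eqref{eq:SM}. The estimate for $y_j$ with $\varepsilon=0$ gives the continuation criterion.

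\emph{Step 3: Differences.} The difference $z=u-u'$ solves
\begin{equation*}
\partial_tz=J(u)Lz+(J(u)-J(u'))Lu'.
\end{equation*}
As $\langle Lz,J(u)Lz\rangle=0$, we get $\frac d{dt}\langle(L+C_1)z,z\rangle\lesssim\|z\|_{H^\alpha}^2$. This proves \eqref{eq:difference} and uniqueness.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Reversing time replaces $J$ by $-J$, so we consider $t\geq0$. Let $u_0\in H^\infty_Q$, and let $u$ be the solution from Proposition \ref{prop:smooth}. The energy is conserved because $J$ is skew. Since $\M$ is compact, the composition estimate gives $\|J(u)(u-Q)\|_{H^\alpha}\lesssim|u|_\alpha$ with a constant independent of $u$. Thus,
\begin{equation*}
\frac{d}{dt}|u|_0^2=-2\langle J(u)(u-Q),Lu\rangle\lesssim|u|_\alpha^2\sim2\mathcal{E}(u)+C_1|u|_0^2,
\end{equation*}
and $|u(t)|_\alpha\leq Ce^{Ct}|u_0|_\alpha$ for $t<T^*$.

Fix $T<\infty$. Suppose that $|u(t)|_s\leq R$ on $[0,T]\cap[0,T^*)$ for some $s\geq\alpha$, and let $s<s'\leq s+1/4$. We apply Proposition \ref{prop:linearized} with $\sigma=s'-1$ to $v=\partial_ju$ on consecutive intervals of length $T_0$. This gives $|u(t)|_{s'}\leq C(R,T,s,s')|u_0|_{s'}$ on the same set. Starting from $s=\alpha$, every regularity is reached in finitely many steps. In particular, $|u(t)|_{s_0}$ is bounded, and $T^*=\infty$. This proves (a).

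Next, we show \eqref{eq:Lipschitz} for smooth data. By the bound for $|u(t)|_\alpha$ we may assume that $\|u_0-u_0'\|_{L^2}$ is small in terms of $R$. By interpolation, $\|u_0-u_0'\|_{L^\infty}$ is then small, too. The data
\begin{equation*}
u_0^\tau=\pi\big((1-\tau)u_0+\tau u_0'\big),\qquad0\leq\tau\leq1,
\end{equation*}
satisfy $|u_0^\tau|_\alpha\leq C(R)$ and $\|\partial_\tau u_0^\tau\|_{L^2}\lesssim\|u_0-u_0'\|_{L^2}$. By (a) and \eqref{eq:difference}, the solutions $u^\tau$ depend on $\tau$ in a Lipschitz way in $C([0,T],H^\alpha_Q)$. Hence, $v=\partial_\tau u^\tau$ exists in $L^2([0,T],H^\alpha)$ for almost every $\tau$. It belongs to $L^\infty_tH^\alpha$ and solves \eqref{eq:linearized} along $u^\tau$ with $v(0)=\partial_\tau u_0^\tau$. Iterating Proposition \ref{prop:linearized} with $s=\alpha$ and $\sigma=0$, and integrating in $\tau$, we obtain \eqref{eq:Lipschitz}.

Every $u_0\in H^\alpha_Q$ is the limit in $H^\alpha_Q$ of the smooth maps $\pi(P_{\leq\lambda}u_0)$. By \eqref{eq:Lipschitz} the flow extends to maps $\mathcal{S}(t)$ on $H^\alpha_Q$, $t\in\R$. For bounded $t$ they are bounded on bounded sets, and on these sets they are jointly continuous in $(t,u_0)$ with respect to the $L^2$-distance. The estimate \eqref{eq:Lipschitz} and the group law pass to the limit. So does the equation, because $J(u)$ converges in $H^r$ for $r<\alpha$, hence uniformly, while staying bounded in $H^\alpha$. Indeed, for a test function $\phi$ it suffices to write $\langle J(u)Lu,\phi\rangle=-\langle Lu,J(u)\phi\rangle$ and to note that
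\begin{equation*}
\langle(-\Delta)^\alpha u,J(u)\phi\rangle=\big\langle(-\Delta)^{\alpha/2}u,[(-\Delta)^{\alpha/2},\phi\,\cdot\,](J(u)-J(Q))+(-\Delta)^{\alpha/2}J(Q)\phi\big\rangle+\mathcal{R},
\end{equation*}
where
\begin{equation*}
\mathcal{R}=\big\langle(-\Delta)^{\alpha/2}u,\big((-\Delta)^{\alpha/2}J(u)\big)\phi\big\rangle .
\end{equation*}
The commutator has order $\alpha-1$, so the first term converges. The term $\mathcal{R}$ converges once we know that the approximating solutions converge strongly in $H^\alpha$, which we now show.

By weak lower semicontinuity, $\mathcal{E}(\mathcal{S}(t)u_0)\leq\mathcal{E}(u_0)$. Here, the term $c|\nabla u|^2$ converges because $\alpha>1$. Applying this inequality to $\mathcal{S}(-t)$ and the datum $\mathcal{S}(t)u_0$ gives equality. Now let $t_k\to t$ and $u_{0,k}\to u_0$ in $H^\alpha_Q$. The sequence $\mathcal{S}(t_k)u_{0,k}$ is bounded in $H^\alpha_Q$ and converges to $\mathcal{S}(t)u_0$ in $L^2$, and the energies converge. Consequently, it converges in $H^\alpha_Q$. This is the continuity of the flow map into $C([-T,T],H^\alpha_Q)$, and it shows that the equation holds in $C([-T,T],H^{-\alpha})$. The extension is unique by density, which completes the proof of (b). \qed

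\end{document}
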